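# Mutation timing in a spatial model with arbitrary mutation rates and spreading speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time $\sigma_k$ until some site of a $d$-dimensional torus carries $k$ mutations, when the $i$th mutation arises at rate $\mu_i$ and spreads at speed $\alpha_i$. Limit laws were known for a common speed, under restrictions such as $k=2$, equal rates or increasing rates. We remove all restrictions on the rates and speeds. We determine $-\log\mathbb P(\sigma_k>t)$ up to constants depending only on $d$ and $k$, and we identify every limit law of the rescaled waiting time. We also prove a conjecture of Chao and Schweinsberg on the locations of the first mutations.

## 1. Introduction

### The model

Fix $d,k\ge1$. Write $[k]=\{1,\dots,k\}$, and let $\gamma_d$ be the volume of the unit ball in $\mathbb R^d$. Let $\mathbb T=(\mathbb R/L\mathbb Z)^d$ and $N=L^d$. Let $\Pi_1,\dots,\Pi_k$ be independent Poisson processes on $\mathbb T\times[0,\infty)$ with intensities $\mu_1,\dots,\mu_k>0$.

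A point $(x,t)\in\Pi_i$ is a *mutation* of type $i$ if the site $x$ has type $i-1$ at that moment. For $i<k$ it creates a ball of type $i$ with centre $x$, whose radius at time $t'\ge t$ is $\alpha_i(t'-t)$, where $\alpha_i>0$. The type of a site is the largest type of a ball containing it, or $0$ if there is none. Let $\sigma_j$ and $X_j$ be the time and location of the first mutation of type $j$.

If all $\alpha_i$ equal $\alpha$, this is the model of Foo, Leder and Schweinsberg [FLS], which we call the *single-speed model*. For $\alpha_1\ge\alpha_2\ge\cdots$ it is the extension proposed, but not analysed, in [FLS] and [CS]. For other speeds a ball may outgrow its parent, and our convention is that it keeps its speed.

### Previous results

The following results concern the single-speed model. Theorem numbers refer to the arXiv versions. Put
$$\beta_j=\big(N\alpha^{(j-1)d}\mu_1\cdots\mu_j\big)^{-1/((j-1)d+j)}.$$

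* Durrett, Foo and Leder [DFL] found the limit law of $\sigma_2$ in several regimes.
* [FLS] gave essentially complete results for $k=2$ and for equal rates. For unequal rates and $k\ge3$, they treated the case $\mu_1,\dots,\mu_{k-1}\ll\alpha/L^{d+1}$ and the case in which all rates have order $\alpha/L^{d+1}$.
* Chao and Schweinsberg [CS] treated increasing rates $\mu_1\lesssim\dots\lesssim\mu_k$. They left open the boundary regimes $\mu_1\asymp\alpha/L^{d+1}$ and $\mu_{l+1}\asymp\alpha^{-d}\beta_l^{-(d+1)}$ (their Remark 1). They also conjectured that $X_i$ and $X_{i+1}$ are asymptotically independent in the setting of their Theorem 3 (their Remark 2).

To my knowledge these are the best results to date.

### What is new

Theorem 1 is a two-sided estimate valid for all parameters and all times. Theorem 2 gives the limit law for every $d$ and $k$, with arbitrary rates and arbitrary speeds, including all boundary regimes. Generically the limit is an explicit Weibull law (Corollary 3). Corollary 4 completes the classification for the single-speed model, and Theorem 5 proves the conjecture of [CS] in total variation. In boundary regimes the limit is an explicit functional of Poisson processes, for which we do not always have an elementary formula.

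The Poisson construction comes from [FLS]. For a single speed, the description by chains used below is standard for polynuclear growth [PS]. The form of Theorem 1 is modelled on the estimate of Janson, Łuczak and Ruciński for subgraphs of random graphs [JLR]. Apart from standard facts on Poisson processes, the only outside result used in the proofs is the Chen–Stein bound of [AGG].

## 2. Results

### 2.1 A uniform estimate

*Link* $h$ joins types $h$ and $h+1$ and has speed $\alpha_h$. For $i<j$ put $\alpha_{ij}=\max_{i\le h<j}\alpha_h$. For nonempty $S,J\subset[k]$ define
$$M_S(w,t)=w^d\prod_{i\in S}(\mu_it)\prod_{(i,j)}\min(\alpha_{ij}t,w)^d,\qquad \Phi_J(w,t)=\min_{\emptyset\ne S\subset J}M_S(w,t),$$
where $(i,j)$ runs over the pairs of consecutive elements of $S$. Put $\Phi(t)=\Phi_{[k]}(L,t)$.

Changing $w$ or $t$ by a bounded factor changes $M_S$ by a bounded factor. In particular,
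$$aM_S(w,t)\le M_S(w,at)\le a^{k(d+1)}M_S(w,t)\qquad(a\ge1).\tag{1}$$
Let $\tau_S$ solve $M_S(L,\tau_S)=1$. Then $\tau_*=\max_S\tau_S$ solves $\Phi(\tau_*)=1$.

**Theorem 1.** *There are constants $c,C>0$, depending only on $d$ and $k$, such that for all parameters and all $t>0$,*
$$e^{-C\Phi(t)}\le\mathbb P(\sigma_k>t)\le e^{-c\Phi(t)}.$$

By (1), $\sigma_k/\tau$ can therefore have a limit in $(0,\infty)$ only if $\tau\asymp\tau_*$.

### 2.2 The tree of scales

Consider a sequence of parameters $(L,\mu,\alpha)$ and time units $\tau$, with $d$ and $k$ fixed. All limits are taken along this sequence, and statements about it are meant for large indices. Passing to a subsequence, assume that all ratios $\alpha_i/\alpha_j$ and $\alpha_i\tau/L$ converge in $[0,\infty]$.

We build a rooted tree whose nodes are intervals of types $J$, each with a length scale $R_J$. The root is $[k]$, with scale $L$. The children of a node $J$ are the intervals obtained by cutting $J$ at every link $h$ with $\lim\alpha_h\tau/R_J>0$.

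A child with one element is a leaf and has scale $0$. Any other child $I$ has scale
$$R_I=\tau\max\{\alpha_h:h,h+1\in I\}\ll R_J$$
and is cut in turn. The root may have a single child $[k]$, which is then a separate node. Write $J^+$ for the parent of $J$.

Working up from the leaves, give each non-root node a weight $\theta_J$. Pass to a further subsequence so that $\theta_J\to c_J\in[0,\infty]$. Call $J$ *rare* if $c_J=0$, *critical* if $0<c_J<\infty$, and *fast* if $c_J=\infty$. The weights are
$$\theta_J=\mu_i\tau R_{J^+}^d\quad\text{for a leaf }J=\{i\},\qquad \theta_J=\Big(\frac{R_{J^+}}{R_J}\Big)^d\prod_{I\text{ rare child of }J}\theta_I\quad\text{otherwise}.\tag{2}$$
A sequence is *regular* if all these limits exist. Every sequence has a regular subsequence.

Lemma 8 shows that $\tau\asymp\tau_*$ exactly when the root has a critical child and no rare child. Assume this. Delete every fast node together with its descendants, and let $K\subset[k]$ be the set of surviving leaves.

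By (2), an internal non-root node with no rare child is fast. So every surviving internal non-root node has a rare child. We call the first one its *pivot*.

For a surviving internal node $J$, let $J_1<\dots<J_n$ be its surviving children, and put
$$v_j=\lim \alpha_{ii'}\tau/R_J\qquad(i\in J_j,\ i'\in J_{j+1}).$$
The limit does not depend on the choice of $i$ and $i'$. It lies in $(0,\infty]$ at the root and in $(0,1]$ elsewhere.

### 2.3 The limit law

A *packet* is a triple $(x,s,e)$ consisting of a location, a start time and an end time $e\ge s$. A *relay* through sets of packets $\omega_1,\dots,\omega_n$, with speeds $v_j$, is a choice of $(x_j,s_j,e_j)\in\omega_j$ such that
$$s_{j+1}-e_j\ge|x_{j+1}-x_j|/v_j\qquad(1\le j<n),$$
where $1/\infty=0$. It starts at $s_1$, ends at $e_n$, and has duration $e_n-s_1$.

To each surviving non-root node $J$ we attach a measure $\nu_J$ on $[0,\infty)$. We write $m_J$ for the measure $dx\,ds\,\nu_J(dD)$ on packets $(x,s,s+D)$.

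For a leaf, $\nu_J=\delta_0$. For an internal node with pivot $J_\pi$, take the product of the following measures on sets of packets located in $\mathbb R^d$:

* if $J_j$ is critical, $\omega_j$ is a Poisson process of intensity $c_{J_j}m_{J_j}$;
* if $J_j$ is rare and $j\ne\pi$, $\omega_j$ is a single packet, integrated against $m_{J_j}$;
* $\omega_\pi=\{(0,0,D)\}$, with $D$ integrated against $\nu_{J_\pi}$.

Let $\nu_J[0,u]$ be the measure of the set on which there is a relay of duration at most $u$. This is finite by induction, since such a relay stays in $\{|x|\le u\}$ and in the time interval $[-u,u]$.

Finally, for the surviving children $J_j$ of the root, let $\omega_j$ be independent Poisson processes of intensities $c_{J_j}m_{J_j}$, with locations in the unit torus. Let $Z$ be the earliest end time of a relay through them that starts at or after time $0$.

**Theorem 2.** *Along every regular sequence with $\tau\asymp\tau_*$, we have $\sigma_k/\tau\Rightarrow Z$, and all positive moments converge. Moreover $0<Z<\infty$ almost surely.*

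Section 7 shows that every tree of this kind occurs, with any admissible constants. Put
$$F_J(t)=\int(t-D)^+\,\nu_J(dD).$$
If the root has only one surviving child $J$, then
$$\mathbb P(Z>t)=\exp(-c_JF_J(t)).\tag{3}$$

**Example.** Let $k=3$, $\tau=1$, $L\gg\alpha_1\gg\alpha_2$ and $N\mu_1=\mu_2\alpha_1^d=\mu_3\alpha_2^d=1$. Below the root, $\{1,2,3\}$, $\{2,3\}$ and $\{3\}$ are critical, while $\{1\}$ and $\{2\}$ are rare. We get
$$-\log\mathbb P(Z>t)=\int_0^t\Big[1-\exp\Big(-\int_0^u\gamma_d(u-w)^d\big(1-e^{-\gamma_dw^{d+1}/(d+1)}\big)\,dw\Big)\Big]du .$$

### 2.4 Explicit consequences

**Corollary 3.** *Suppose there is a set $S$ with $\tau_{S'}\ll\tau_S$ for all $S'\ne S$. Put $n=|S|$ and $q=(n-1)d+n$. Then eventually $\tau_S=\big(N\prod_{i\in S}\mu_i\prod_{(i,j)}\alpha_{ij}^d\big)^{-1/q}$, and*
$$\mathbb P(\sigma_k>t\tau_S)\to\exp\Big(-\frac{(\gamma_d\,d!)^{n-1}}{q!}\,t^q\Big).$$
*If $\mu_i=N^{-a_i}$, $\alpha_i=N^{b_i}$ and $N\to\infty$, then for every $(b_i)$ the hypothesis holds for Lebesgue-almost every $(a_i)$.*

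**Corollary 4.** *In the single-speed model with $k\ge2$, $\tau_*$ is the value of $\max_j\beta_j$ after the rates have been sorted increasingly.*

*Take a regular sequence with $\tau\asymp\tau_*$, and let $v=\lim\alpha\tau/L$. Put $\theta_i=N\mu_i\tau$ if $v>0$, and $\theta_i=\mu_i\alpha^d\tau^{d+1}$ if $v=0$. Let $c_i=\lim\theta_i$. Delete the types with $c_i=\infty$, keeping the others in their original order.*

1. *If $v=\infty$, then $Z$ is a sum of independent exponential variables with rates $c_i$.*
2. *If $0<v<\infty$, then $Z$ is the waiting time in the model on the unit torus with speed $v$ and rates $c_i$.*
3. *If $v=0$, then $c_i=0$ for some number $n\ge1$ of types, $\lambda=\lim(L/\alpha\tau)^d\prod_{c_i=0}\theta_i$ lies in $(0,\infty)$, and*
$$\mathbb P(Z>t)=\exp\Big(-\lambda\int_0^t(\rho_0*\dots*\rho_n)[0,u]\,du\Big).$$

The measures $\rho_j$ are defined as follows. The $n$ rare types cut the other remaining types into strings $C_0,\dots,C_n$. Consider one ball started at time $0$ in $\mathbb R^d$, with unit speeds and mutation rates $c_i$.

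* $\rho_n$ is the law of the time until some site of the ball has acquired the mutations of $C_n$ in order.
* $\rho_0$ is the same law for $C_0$ read backwards.
* For $0<j<n$, the density of $\rho_j$ at $w$ is the expected volume that has acquired the mutations of $C_j$ in order by time $w$.

An empty string gives $\delta_0$ at either end and $\gamma_dw^d\,dw$ in the middle.

For example, suppose $\mu_i\alpha^d\beta_l^{d+1}$ tends to $0$ for $i\le l$, to $c\in(0,\infty)$ for $i=l+1$, and to $\infty$ for $i>l+1$. This is a boundary regime left open in [CS]. Here $\tau=\beta_l$ and $\lambda=1$, so
$$\mathbb P(\sigma_k>t\beta_l)\to\exp\Big(-\int_0^t\frac{(\gamma_dd!)^{l-1}u^{(l-1)(d+1)}}{((l-1)(d+1))!}\big(1-e^{-c\gamma_d(t-u)^{d+1}/(d+1)}\big)\,du\Big).$$

**Theorem 5.** *In the single-speed model, suppose $\mu_i\alpha^d\beta_k^{d+1}\to0$ for all $i\le k$. Then the total variation distance between the law of $(X_1,\dots,X_k)$ and the uniform law on $\mathbb T^k$ tends to $0$.*

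*The hypothesis holds if $\mu_1\lesssim\dots\lesssim\mu_k$ and $\mu_k\alpha^d\beta_{k-1}^{d+1}\to0$, hence throughout the setting of [CS, Theorem 3].*

## 3. Chains and the proof of Theorem 1

An *$S$-chain* is a family of points $p_i=(x_i,t_i)\in\Pi_i$, $i\in S$, such that
$$|x_j-x_i|\le\alpha_{ij}(t_j-t_i)$$
for consecutive $i<j$ in $S$. By the triangle inequality, every subfamily of a chain is a chain. A $[k]$-chain is called *full*.

**Lemma 6.** *Almost surely, $\sigma_k$ is the earliest end time of a full chain.*

*Proof.* A mutation of type $i>1$ lies in the ball of a mutation of type $i-1$. Tracing back gives a full chain ending at time $\sigma_k$.

Suppose some full chain ends before $\sigma_k$. Among such chains, choose one whose initial segment $p_1,\dots,p_i$ of actual mutations is longest, where $0\le i<k$. The site of $p_{i+1}$ has some type $h\ge i$ at the time of $p_{i+1}$. Since $p_{i+1}$ is not a mutation, $i+1\le h<k$.

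Hence there is a chain of mutations $q_1,\dots,q_h$ with $p_{i+1}$ in the ball of $q_h$. Choose $g\in\{i+1,\dots,h\}$ maximising $\alpha_g$. Every step of the path
$$q_g,\dots,q_h,p_{i+1},\dots,p_{g+1}$$
has speed at most $\alpha_g$. So $q_1,\dots,q_g,p_{g+1},\dots,p_k$ is a full chain with the same end and a longer initial segment of mutations, a contradiction. ∎

**Lemma 7.** *Let $J\subset[k]$ be an interval. The probability that a given cube of side $w\le L$ contains no $J$-chain during a given time interval of length $t$ is at most $\exp(-c\,\Phi_J(w,t))$, where $c=c(d,k)>0$.*

*Proof.* We use induction on $|J|$. The case $|J|=1$ is immediate. Otherwise split $J$ into $J'$ and $J''$ at a link $h$ of maximal speed. Put $r=\min(w,\alpha_ht)$, and omit $t$ from the notation. We claim that some $y\in(0,r]$ satisfies
$$(w/y)^d\min(1,\Phi_J(y))\ge\Phi_J(w).\tag{4}$$

If $\Phi_J(r)\le1$, take $y=r$. This works because $M_S(w)=(w/r)^dM_S(r)$ for all $S\subset J$.

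Otherwise, by continuity, choose $y<r$ with $\Phi_J(y)=1$. Let $S\subset J$ be inclusion-minimal with $M_S(y)=1$. Suppose a consecutive pair of $S$ had $\alpha_{ij}t\ge y$. Splitting $S$ there would give $1=M_{S'}(y)M_{S''}(y)$ with both factors at least $1$, contrary to minimality. So all $\alpha_{ij}t<y$, and $\Phi_J(w)\le M_S(w)=(w/y)^d$. This proves (4).

Since $y\le\alpha_ht$, we have $M_{S'\cup S''}(y)=M_{S'}(y)M_{S''}(y)$ for nonempty $S'\subset J'$ and $S''\subset J''$. Therefore
$$\min(1,\Phi_J(y))=\min(1,\Phi_{J'}(y))\,\min(1,\Phi_{J''}(y)).$$

The given cube contains at least $(w/y)^d$ disjoint cubes of side $y/(3\sqrt d)$. In each one, ask for a $J'$-chain in the first third of the time interval and a $J''$-chain in the last third. Together these form a $J$-chain, because the small cube has diameter at most $\alpha_ht/3$.

By induction and independence, each small cube succeeds with probability at least $c'\min(1,\Phi_J(y))$. Different cubes are independent, so (4) finishes the proof. ∎

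**Proof of Theorem 1.** The upper bound follows from Lemmas 6 and 7.

For the lower bound, fix $S$ and condition on the $\Pi_i$ with $i\in S\setminus\{\max S\}$. Let $V$ be $\mu_{\max S}$ times the volume of the set of points of $\mathbb T\times[0,t]$ that would complete an $S$-chain. A ball of radius $r$ has volume at most $2^d\min(r,L)^d$, so $\mathbb EV\le2^{dk}M_S(L,t)$.

Every full chain contains an $S$-chain. Jensen's inequality therefore gives
$$\mathbb P(\sigma_k>t)\ge\mathbb Ee^{-V}\ge \exp(-2^{dk}M_S(L,t)).$$
Now choose $S$ to minimise $M_S(L,t)$. ∎

## 4. The weights

In Sections 4–6 the sequence is regular, and time is rescaled so that $\tau=1$. We write $M_S(w)=M_S(w,1)$, and similarly for $\Phi_J$.

Call a nonempty set $S\subset K$ *closed* if, whenever it meets a non-root node, it meets every rare child of that node.

**Lemma 8.**

(a) *If $J$ is fast, then $\Phi_J(R_{J^+})\to\infty$. If $J$ is rare or critical, then $\Phi_J(R_{J^+})\asymp\theta_J$.*

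(b) *We have $\tau\asymp\tau_*$ if and only if the root has a critical child and no rare child.*

(c) *In that case $M_S(L)\asymp1$ for every closed $S$, and in particular for $S=K$.*

*Proof.* Let $J$ be internal and $\emptyset\ne S\subset J$. If $i<j$ lie in different children of $J$, then $\min(\alpha_{ij},R_J)\asymp R_J$. Hence
$$M_S(R_J)\asymp\prod_{I\text{ child of }J,\ I\cap S\ne\emptyset}M_{S\cap I}(R_J).\tag{5}$$
If $J$ is not the root, its links have speed at most $R_J$, so
$$M_S(R_{J^+})=(R_{J^+}/R_J)^dM_S(R_J).\tag{6}$$

Part (a) holds for leaves by definition. Assume it for the children of $J$. By (5), $\Phi_J(R_J)$ is comparable to the least product of the numbers $\Phi_I(R_J)$ over nonempty sets of children $I$. Thus there are three cases:

* if $J$ has a rare child, then $\Phi_J(R_J)\asymp\prod_{I\text{ rare}}\theta_I\to0$;
* if $J$ has a critical child and no rare child, then $\Phi_J(R_J)\asymp1$;
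* otherwise $\Phi_J(R_J)\to\infty$.

For non-root $J$, this and (6) give (a). At the root it gives (b), since by (1) the condition $\tau\asymp\tau_*$ is equivalent to $\Phi(\tau)\asymp1$.

If $S$ is closed, (5) and (6) show inductively that $M_{S\cap J}(R_{J^+})\asymp\theta_J$ for each non-root $J$ meeting $S$. Applying (5) at the root gives (c). ∎

## 5. Removing fast nodes and separating the scales

Assume $\tau\asymp\tau_*$. Fix $T>0$ and use only the Poisson points with times in $[0,T]$. Constants may now depend on $T$ and on the sequence, but not on its index.

Define the *anchor* of a surviving non-root node by $a(\{i\})=i$ and $a(J)=a(J_\pi)$.

Each consecutive pair $(i,i')$ of $K$ *splits* at a unique node $J$. This means that $i\in J_j$ and $i'\in J_{j+1}$ for two successive surviving children of $J$. Associate with the pair the edge $\{a(J_j),a(J_{j+1})\}$. By induction, these edges form a tree on $K$, which restricts to a tree on $K\cap I$ for each surviving node $I$.

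For a family $(x_i,t_i)\in\Pi_i$, $i\in K$, define the true and the ideal slack of such a pair by
$$\Delta=t_{i'}-t_i-\frac{|x_{i'}-x_i|}{\alpha_{ii'}},\qquad \hat\Delta=t_{i'}-t_i-\frac{|x_{a(J_{j+1})}-x_{a(J_j)}|}{v_jR_J}.$$
The family is a $K$-chain if all $\Delta\ge0$. Call it an *ideal chain* if all $\hat\Delta\ge0$. Let $\mathcal E$ be the event that an ideal chain exists.

**Proposition 9.** $\mathbb P(\sigma_k\le T)-\mathbb P(\mathcal E)\to0$.

*Proof.* **Step 1: the two slacks are close.** In a $K$-chain or an ideal chain, any two points indexed by the same non-root node $I$ are within distance $kTR_I$. For ideal chains this follows by using the tree on $K\cap I$.

Consider a pair splitting at $J$. Replacing $x_i$ and $x_{i'}$ by the anchor points changes their distance by $o(R_J)$. That distance is $O(R_J)$, and $R_J/\alpha_{ii'}\to1/v_j<\infty$. Hence $|\Delta-\hat\Delta|=o(1)$, uniformly over $K$-chains and ideal chains.

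**Step 2: near ties are unlikely.** Fix $\delta\in(0,1)$. Call a family *bad* if all $\hat\Delta\ge-\delta$, and either some $\hat\Delta\le\delta$ or some $t_i\notin[\delta,T-\delta]$.

In a bad family, an edge associated with the node $J$ has length $O(R_J)$. The edges form a tree, so the possible locations have volume $O(N\prod R_J^d)$, with one factor for each consecutive pair of $K$. Given the locations and the other times, each of the finitely many alternatives confines one time coordinate to a set of length at most $2\delta$. By Lemma 8(c), the expected number of bad families is at most
$$C\delta N\prod_{i\in K}\mu_i\prod R_J^d\le C'\delta M_K(L)\le C''\delta .$$

Suppose there is no bad family. If $\sigma_k\le T$, there is a $K$-chain, and by Step 1 it is ideal. Conversely, on $\mathcal E$, Step 1 gives a $K$-chain $(p_i)$ with all $\Delta\ge\delta/2$ and all times in $[\delta,T-\delta]$.

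Condition on $(\Pi_i)_{i\in K}$ and choose such a chain. Since $\delta$ is arbitrary, it suffices to extend it to a full chain in $[0,T]$ with conditional probability $1-o(1)$, uniformly in the chain.

**Step 3: inserting the fast nodes.** The maximal fast nodes, which we call *blocks*, partition $[k]\setminus K$. Put $\varepsilon=\delta/(4k)$.

Let $H$ be a block such that $b=\min H-1$ belongs to $H^+$. Then $H^+$ is cut at link $b$, so $\alpha_b\ge cR_{H^+}$. Given a point $(x,t)$, take a cube centred at $x$ of side $\eta R_{H^+}$. Here $\eta\in(0,1]$ is a constant small enough that the cube has diameter at most $\alpha_b\varepsilon/2$.

By Lemmas 7 and 8(a), with probability $1-o(1)$ this cube contains an $H$-chain during $[t+\varepsilon/2,t+\varepsilon]$. That chain can follow $(x,t)$ across link $b$. We say that $H$ is *attached forwards* to $(x,t)$. Symmetrically, $H$ can be attached backwards if $\max H+1\in H^+$. Different blocks use independent Poisson processes, so we may attach them one after another.

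The parent of a block is an interval that meets $K$. So the blocks after $\max K$ can be attached forwards, and those before $\min K$ backwards.

Now let $(i,i')$ be a consecutive pair of $K$ splitting at $J$. Choose $i\le h<i'$ with $\alpha_h=\alpha_{ii'}$. For large indices $J$ is cut at $h$, so each block between $i$ and $i'$ lies in $(i,h]$ or in $(h,i')$.

If $H\subset(i,h]$, then $i\in H^+$. Indeed, either $H^+=J$, or $H^+$ lies to the left of the cut and contains an element of $K$, which must be at most $i$. So these blocks can be attached forwards, starting from $p_i$. Likewise the blocks in $(h,i')$ can be attached backwards, starting from $p_{i'}$.

It remains to check link $h$. The attached pieces take total time at most $k\varepsilon$ and move at speed at most $\alpha_h$. Thus
$$|x_{h+1}-x_h|\le\alpha_h\big(t_{i'}-t_i-\delta/2+k\varepsilon\big)=\alpha_h(t_{i'}-t_i-k\varepsilon)\le\alpha_h(t_{h+1}-t_h).$$
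We have obtained a full chain in $[0,T]$. ∎

## 6. Poisson approximation and the proof of Theorem 2

### Packet processes

For each surviving non-root node $J$ we define a finite set $\Xi_J$ of packets. For a leaf, let $\Xi_{\{i\}}=\{(x,t,t):(x,t)\in\Pi_i\}$.

For an internal node, consider the relays through $\Xi_{J_1},\dots,\Xi_{J_n}$ with speeds $v_jR_J$. Each packet of $\Xi_{J_\pi}$ that lies on a relay contributes one packet $(x,s,e)$ to $\Xi_J$. Here $x$ is its location, $s$ is the latest start of a relay through it, and $e$ is the earliest end of such a relay. One relay attains both $s$ and $e$, because the parts before and after the pivot can be chosen separately.

Three facts follow by induction on the tree.

* An ideal chain indexed by $K\cap J$, with anchor point at $x$ and times in $[s,e]$, exists exactly when $\Xi_J$ has a packet at $x$ with times in $[s,e]$. So $\mathcal E$ is the event that there is a relay through the processes $\Xi_{J_j}$ of the children of the root, with speeds $v_jL$.
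* The law of $\Xi_J$ is invariant under spatial translations, and the processes of siblings are independent.
* The packets of $\Xi_J$ located in a set are determined by the Poisson points within distance $kTR_J$ of that set.

Measure lengths in units of $R_{J^+}$. Let $B$ be the unit torus if $J^+$ is the root, and any fixed ball otherwise. In the second case the side of the torus tends to infinity, so we may regard $B$ as a Euclidean ball. Write $\Xi_J(B)$ for the number of packets located in $B$.

A *window* is a set of packets
$$G=\{(x,s,e):x\in B,\ s\ge f(x),\ e\le g(x)\},$$
where $f:B\to[0,\infty]$ and $g:B\to[-\infty,T]$ are measurable. Its measure is $m_J(G)=\int_BF_J(g(x)-f(x))\,dx$.

**Proposition 10.** *For every surviving non-root node $J$ and every such $B$, uniformly over windows $G$:*

(a) $\mathbb E\,\Xi_J(G)=\theta_Jm_J(G)+o(\theta_J)$;

(b) $\mathbb P(\Xi_J(G)=0)=e^{-\theta_Jm_J(G)}+o(\theta_J)$;

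(c) *if $J$ is rare, then* $\mathbb E[\Xi_J(B)(\Xi_J(B)-1)]=o(\theta_J)$.

The proof is by induction and uses a replacement argument.

### Replacing the children by their limits

Let $J$ be a surviving internal node, possibly the root, whose surviving children satisfy (b). Use the length unit $R_J$. We define measures $Q_j$ and $Q_j^\infty$ on *nonempty* finite sets of packets located in $B$ with times in $[0,T]$. All processes are restricted to such packets, and the mass of the empty set is discarded.

* If $J_j$ is critical, $Q_j$ is the law of $\Xi_{J_j}$, and $Q_j^\infty$ is the Poisson law with intensity $c_{J_j}m_{J_j}$.
* If $J_j$ is rare, $Q_j$ is the law of $\Xi_{J_j}$ divided by $\theta_{J_j}$, and $Q_j^\infty$ is the image of $m_{J_j}$ under $p\mapsto\{p\}$.

Let $\chi(\omega_1,\dots,\omega_n)$ be the indicator that there is a relay within a given time interval $[s,e]\subset[0,T]$.

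**Lemma 11.** *Uniformly in $s$ and $e$,*
$$\int\chi\,d\bigotimes_jQ_j-\int\chi\,d\bigotimes_jQ_j^\infty\to0.$$
*The same holds if one coordinate is held fixed and only the others are integrated, uniformly in the fixed coordinate.*

*Proof.* By (b), all the measures have bounded mass, and
$$\sup_G\big|Q_j(\omega\cap G\ne\emptyset)-Q_j^\infty(\omega\cap G\ne\emptyset)\big|\to0 .$$

Fix every coordinate except $\omega_j$. Let $f(x)$ be the minimum of $e_{j-1}+|x-x_{j-1}|/v_{j-1}$ over relays through $\omega_1,\dots,\omega_{j-1}$ starting at or after $s$. Take $f=s$ if $j=1$, and $f=\infty$ if no such relay exists. Define $g$ symmetrically from $\omega_{j+1},\dots,\omega_n$ and $e$.

Then $\chi=1$ exactly when $\omega_j$ meets the window given by $f$ and $g$. By Fubini's theorem we may replace one factor at a time, each with uniform error $o(1)$. ∎

### Proof of Proposition 10

For a leaf, $\Xi_J$ is Poisson with intensity $\theta_Jm_J$, and all three statements hold. Let $J$ be internal, and assume the proposition for its surviving children. Put
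$$\Theta=\prod_{J_j\text{ rare}}\theta_{J_j}\to0,\qquad\text{so that}\qquad\theta_J=(R_{J^+}/R_J)^d\,\Theta .$$

**The mean.** Use the unit $R_J$. Let $U$ be a unit cube, and let $B_0$ be a ball containing its $T$-neighbourhood. Let $h(s,e)$ be the expected number of packets of $\Xi_J$ located in $U$ with times in $[s,e]$.

Condition on the processes of the non-pivot children. The possible pivot packets located in $U$ that would complete a relay within $[s,e]$ form a window $G'$, and $h(s,e)=\mathbb E\,\Xi_{J_\pi}(G')$.

This window is empty unless every other rare child has a packet in $B_0$. That event has probability $O(\Theta/\theta_{J_\pi})$. Applying (a) to the pivot, and then Lemma 11 in $B_0$, we get
$$h(s,e)=\theta_{J_\pi}\mathbb E\,m_{J_\pi}(G')+o(\Theta)
=\Theta\int\Big(\int\chi\,d\bigotimes_{j\ne\pi}Q_j^\infty\Big)m_{J_\pi}(dp)+o(\Theta),$$
uniformly in $s$ and $e$. Here $\omega_\pi=\{p\}$, and $p$ ranges over packets located in $U$ with times in $[0,T]$.

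Only packets in $B_0$ with times in $[0,T]$ can affect $\chi$. So in the last integral we may use the unrestricted measures of Section 2.3, which are invariant under translations of space and time.

Write $p=(x,u,u+D')$ and translate it to $(0,0,D')$. If the shortest relay through the translated pivot has duration $D$, the admissible values of $u$ form an interval of length $(e-s-D)^+$. The definition of $\nu_J$ therefore gives
$$h(s,e)=\Theta F_J(e-s)+o(\Theta)\tag{7}$$
uniformly in $s$ and $e$.

Return to the unit $R_{J^+}$. By spatial stationarity,
$$\mathbb E\,\Xi_J(G)=(R_{J^+}/R_J)^d\int_Bh(f(x),g(x))\,dx,$$
where the integrand is $0$ if $f(x)>g(x)$. Together with (7), this proves (a).

**No clustering.** In units of $R_J$, let $B_1$ be a fixed ball and $B_2$ its $T$-neighbourhood. Distinct packets of $\Xi_J$ in $B_1$ come from distinct pivot packets in $B_1$. They also require a packet of every other rare child in $B_2$. By independence, (c) for the pivot, and (a) for the other rare children,
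$$\mathbb E[\Xi_J(B_1)(\Xi_J(B_1)-1)]=o(\theta_{J_\pi})\,O(\Theta/\theta_{J_\pi})=o(\Theta).\tag{8}$$

**The void probability.** We use the following case of [AGG, Theorem 1]. Let $\xi_\ell$ be finitely many indicators. Suppose each $\xi_\ell$ is independent of the family of indicators outside a neighbourhood $\mathcal N_\ell\ni\ell$. Then
$$\Big|\mathbb P\Big(\sum_\ell\xi_\ell=0\Big)-e^{-\sum_\ell\mathbb E\xi_\ell}\Big|\le\sum_\ell\sum_{\ell'\in\mathcal N_\ell}\mathbb E\xi_\ell\,\mathbb E\xi_{\ell'}+\sum_\ell\sum_{\ell'\in\mathcal N_\ell\setminus\{\ell\}}\mathbb E[\xi_\ell\xi_{\ell'}].\tag{9}$$

Tile the torus by congruent cubes whose side, in the original units, lies between $R_J$ and $2R_J$. The number of cubes meeting $B$ is $O(\theta_J/\Theta)$. Let $Y_\ell$ count the packets of $\Xi_J\cap G$ located in cube $\ell$, and put $\xi_\ell=\mathbf 1\{Y_\ell\ge1\}$.

Call two cubes neighbours if their distance is at most $2kTR_J$. The neighbourhoods have bounded size, and the independence condition holds.

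By (7), $\mathbb EY_\ell=O(\Theta)$. By (8), $\mathbb E[Y_\ell(Y_\ell-1)]=o(\Theta)$, and $\mathbb E[Y_\ell Y_{\ell'}]=o(\Theta)$ for distinct neighbours. These bounds are uniform in $\ell$ and $G$.

Hence the right side of (9) is $o(\theta_J)$, and $\sum_\ell\mathbb E\xi_\ell=\mathbb E\,\Xi_J(G)+o(\theta_J)$. With (a), this proves (b). The same bounds, for $f=0$ and $g=T$, give
$$\mathbb E[\Xi_J(B)(\Xi_J(B)-1)]\le(\mathbb E\,\Xi_J(B))^2+o(\theta_J)=O(\theta_J^2)+o(\theta_J),$$
which proves (c). ∎

### Proof of Theorem 2

Apply Lemma 11 at the root with $[s,e]=[0,T]$. All surviving children of the root are critical, so the lemma says that $\mathbb P(\mathcal E)\to\mathbb P(Z\le T)$. By Proposition 9, $\mathbb P(\sigma_k\le T)\to\mathbb P(Z\le T)$ for every $T>0$.

Theorem 1 and (1) give $\mathbb P(\sigma_k>t)\le e^{-ct}$ for $t\ge1$ and $\mathbb P(\sigma_k\le t)\le Ct$ for $t\le1$, uniformly along the sequence. Hence $0<Z<\infty$ almost surely, and the moments converge. ∎

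## 7. The remaining proofs

### Every tree occurs

Take a finite ordered tree in which the root has at least one child, all children of the root are critical, and every other internal node has a rare child. Prescribe any constants $c_J$ and $v_j$ in the ranges of Section 2.2.

Let $\epsilon\to0$, $\tau=1$ and $L=1/\epsilon$. Set $\theta_J=c_J$ at critical nodes and $\theta_J=\epsilon^{\operatorname{depth}(J)}$ at rare nodes. Solve (2) from the root downwards for the scales and the rates. This gives $R_J\ll R_{J^+}$.

Give the link between $J_j$ and $J_{j+1}$ the speed $v_jR_J$, or $L/\epsilon$ if $v_j=\infty$. Finally, append to each internal non-root node $J$ a last leaf, joined by a link of speed $R_J$, with a rate large enough to make it fast. After deleting the fast nodes, the resulting sequence has the prescribed tree and constants.

### Proof of Corollary 3

Take $\tau=\tau_S$, which eventually equals $\tau_*$. It suffices to consider regular subsequences. By (1), $M_{S'}(L,\tau)\to\infty$ for $S'\ne S$. So by Lemma 8(c), every closed set equals $S$.

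Let $J$ be a critical child of the root. The set of leaves reached from $J$ by stepping only to rare children is closed, and so is $K$. Both therefore equal $S$, and $J$ is the only surviving critical node.

Each consecutive pair $(i,j)$ of $S$ thus splits at a non-root node $I$, with $\alpha_{ij}\tau\sim vR_I\ll L$ for the corresponding limiting speed $v$. This gives the formula for $\tau_S$. Unwinding (2) gives
$$\theta_J=N\prod_{i\in S}(\mu_i\tau)\prod_{(i,j)}R_I^d .$$
Since $M_S(L,\tau)=1$, it follows that $c_J\prod_{(i,j)}v^d=1$.

Integrating the displacement between two packets separated by a time gap $w$ gives $\gamma_d(vw)^d$. Hence $\nu_J$ is the convolution of the $n-1$ measures $\gamma_d(vw)^d\,dw$. The Dirichlet integral gives
$$c_JF_J(t)=(\gamma_dd!)^{n-1}t^q/q!,$$
and (3) applies.

For power-law parameters, $\tau_S=N^{e_S}$. The exponent $e_S$ is strictly increasing in $a_i$ for $i\in S$, and does not depend on $a_i$ for $i\notin S$. By Fubini's theorem, the $e_S$ are distinct for almost every $(a_i)$. ∎

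### Proof of Corollary 4

Let $\beta$ be the maximum of the $\beta_j$ for the sorted rates. If $\alpha t\le L$, the conditions $\Phi(t)\ge1$ and $t\ge\beta$ are equivalent by definition. If $\alpha t>L$, both are equivalent to $N\mu_it\ge1$ for all $i$. Thus $\tau_*=\beta$.

If $v>0$, the children of the root are the leaves, with weights $\theta_i$. Relays are then chains on the unit torus with speed $v$. For $v=\infty$ there is no spatial constraint, which gives case 1. For $v<\infty$, Lemma 6 gives case 2.

If $v=0$, the root has a single child $J=[k]$. It is critical, with $c_J=\lambda$. Its children are the leaves, at least one of which is rare, and all its speeds $v_j$ equal $1$.

Fix the $n$ rare points. A relay exists when each gap between successive rare points can be crossed through its string $C_j$. The least duration is then the sum of the $n-1$ time gaps and the least times needed for $C_0$ and $C_n$.

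The strings use independent Poisson processes. The two end times have laws $\rho_0$ and $\rho_n$, the first by time reversal. Integrating the crossing probability of the $j$th gap over its spatial displacement gives the density of $\rho_j$. Hence $\nu_J=\rho_0*\dots*\rho_n$, and (3) gives case 3. ∎

### Proof of Theorem 5

For $j\ge2$ we have the identity
$$(t/\beta_j)^{(j-1)d+j}=(t/\beta_{j-1})^{(j-2)d+j-1}\,\mu_j\alpha^dt^{d+1}.$$
Taking $t=\beta_{j-1}$ and $t=\beta_j$ shows that the following three conditions are equivalent:
$$\mu_j\alpha^d\beta_{j-1}^{d+1}\to0,\qquad\beta_{j-1}\ll\beta_j,\qquad\mu_j\alpha^d\beta_j^{d+1}\to0 .$$
This proves the last assertion of the theorem. Under the main hypothesis, downward induction also gives $\beta_1\ll\dots\ll\beta_k$.

Fix $j$, and put $\theta_i=\mu_i\alpha^d\beta_j^{d+1}$, which tends to $0$. Since $(L/\alpha\beta_j)^d\prod_{i\le j}\theta_i=1$, eventually $\alpha\beta_j\le L$, and
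$$M_S(L,\beta_j)=(L/\alpha\beta_j)^d\prod_{i\in S}\theta_i\ge1\qquad(\emptyset\ne S\subset[j]),$$
with equality for $S=[j]$. By Theorem 1 for the first $j$ types, $\sigma_j/\beta_j$ is tight.

Now let $j\ge2$ and $0<\varepsilon<T$. Let $\mathcal F$ be generated by the Poisson points up to time $\varepsilon\beta_j$. Among the $[j]$-chains starting after that time, take one that ends earliest, and let $X_j'$ be its final location. Then $X_j'$ is independent of $\mathcal F$, and it is uniform by translation invariance.

By Lemma 6, $X_j=X_j'$ unless $\sigma_j>T\beta_j$, or some $[j]$-chain starts by time $\varepsilon\beta_j$ and ends by time $T\beta_j$. The expected number of such chains is at most
$$2^{dk}(\varepsilon/T)M_{[j]}(L,T\beta_j)\le C_T\,\varepsilon .$$

Also $\sigma_{j-1}\le\varepsilon\beta_j$ with probability tending to $1$. On that event $X_1,\dots,X_{j-1}$ are determined by $\mathcal F$. Therefore
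$$\limsup d_{TV}\big(\mathcal L(X_1,\dots,X_j),\ \mathcal L(X_1,\dots,X_{j-1})\otimes\mathrm{Unif}\big)\le\limsup\mathbb P(\sigma_j>T\beta_j)+C_T\,\varepsilon .$$
Let $\varepsilon\to0$ and then $T\to\infty$. Since $X_1$ is uniform, induction on $j$ finishes the proof. ∎
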